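\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Hamilton decompositions of families of Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G=\{G_1,\dots,G_n\}$ be a family of graphs on a common set of $n$ vertices. A Hamilton transversal of $\G$ is a Hamilton cycle that takes one edge from each $G_i$. Anastos and Chakraborti showed that if every $G_i$ has minimum degree at least $n/2$, then, unless a parity obstruction intervenes, a small positive proportion of the edges can be packed into Hamilton transversals.

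We show that regular families can be decomposed completely. There is an absolute constant $K$ such that, for large $n$, every family of $d$-regular graphs with $d\ge n/2+K$ splits into $dn/2$ edge-disjoint Hamilton transversals. The statement is false for $d=n/2$. We obtain the same conclusion for families of regular robust expanders of any linear degree. These are transversal analogs of the Hamilton decomposition theorems of Csaba, K\"uhn, Lo, Osthus, and Treglown and of K\"uhn and Osthus. Finally, we determine asymptotically the largest number of edge-disjoint Hamilton transversals in every family of minimum degree at least $(1/2+\epsilon)n$.
\end{abstract}

\maketitle

\section{Introduction}

A graph on $n$ vertices is a \emph{Dirac graph} if its minimum degree is at least $n/2$. Dirac~\cite{Dirac} proved that such graphs are Hamiltonian, and they are now known to be Hamiltonian in several much stronger senses. Perhaps the most that one can ask is that all the edges of the graph be partitioned into Hamilton cycles. This paper studies that question for families of graphs. We first recall what is known for one graph.

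\subsection{Hamilton decompositions of graphs}
A graph whose edges can be partitioned into Hamilton cycles must be regular. Nash-Williams conjectured that, for Dirac graphs, regularity is essentially the only requirement. This was confirmed for large $n$ by Csaba, K\"uhn, Lo, Osthus, and Treglown.

\begin{theorem}[\cite{CKLOT}]\label{thm:CKLOT}
For large $n$, every $d$-regular graph on $n$ vertices with $d\ge\lfloor n/2\rfloor$ decomposes into Hamilton cycles and at most one perfect matching.
\end{theorem}

An $n$-vertex graph is a \emph{robust $(\nu,\tau)$-expander} if, for every vertex set $S$ with $\tau n\le |S|\le(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ neighbors in $S$. A main ingredient of Theorem~\ref{thm:CKLOT} is the theorem of K\"uhn and Osthus~\cite{KO1,KO2} that regular robust expanders of linear even degree have Hamilton decompositions. For irregular graphs of minimum degree $(1/2+\epsilon)n$, Ferber, Krivelevich, and Sudakov~\cite{FKS} showed that the maximum number of edge-disjoint Hamilton cycles is asymptotically determined by the densest regular spanning subgraph.

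\subsection{Packing Hamilton cycle transversals}
Throughout, a \emph{family} $\G=\{G_1,\dots,G_n\}$ consists of $n$ graphs on a common set $V$ of $n$ vertices. We regard the edges of $G_i$ as having color $i$, so one pair of vertices may carry several edges of different colors. A \emph{Hamilton transversal} is a Hamilton cycle on $V$ that consists of one edge of each color. Joos and Kim~\cite{JK} proved that every family of Dirac graphs has one.

Packing many transversals meets an obstacle that has no counterpart for one graph. Take $A\subseteq V$ and an odd set $I$ of colors. A Hamilton cycle crosses between $A$ and $V\setminus A$ an even number of times. Hence every Hamilton transversal uses a non-crossing edge with color in $I$, or a crossing edge with color outside $I$. Let $r(\G)$ be the minimum number of edges of these two kinds, over all odd $I$ and all $A$ with $\big||A|-n/2\big|\le 1/2$. There are at most $r(\G)$ edge-disjoint Hamilton transversals. Anastos and Chakraborti introduced this parameter and proved the following.

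\begin{theorem}[\cite{AC}]\label{thm:AC}
There is a constant $\zeta>0$ such that every family $\G$ of Dirac graphs has at least $\min\{\zeta n^2,r(\G)\}$ edge-disjoint Hamilton transversals.
\end{theorem}

A family of Dirac graphs has at least $n^3/4$ edges, so Theorem~\ref{thm:AC} guarantees only that a small fraction of them is used. As far as we know, no decomposition theorem for Hamilton transversals of such families, exact or approximate, was previously available. The closest results concern uniform hypergraphs. Joos, K\"uhn, and Sch\"ulke~\cite{JKS} found approximate decompositions into tight Hamilton cycles, and Cheng, Glock, and Lane~\cite{CGL} recently decomposed regular hypergraphs of minimum codegree $(1/2+\epsilon)n$ into perfect matchings.

\subsection{Main results}
A \emph{Hamilton decomposition} of a family is a partition of all its edges into Hamilton transversals. Our first result is a transversal version of Theorem~\ref{thm:CKLOT}.

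\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that the following holds for all sufficiently large $n$. If $d\ge n/2+K$, then every family of $n$ $d$-regular graphs on the same $n$ vertices has a Hamilton decomposition.
\end{theorem}

The degree condition is best possible up to the value of $K$, as an example from~\cite{AC} shows. Let $n$ be even, let $G_1,\dots,G_{n-1}$ all be the same balanced complete bipartite graph, and let $G_n$ consist of cliques on its two sides together with a perfect matching between them. These graphs are $(n/2)$-regular and $r(\G)\le n/2$, whereas a decomposition would have $n^2/4$ members. We do not settle the range $n/2<d<n/2+K$.

If all the $G_i$ are equal and $d$ is even, then Theorem~\ref{thm:main} follows from Theorem~\ref{thm:CKLOT} by coloring each cycle in $n$ cyclically shifted ways. We know of no such reduction in general, and our proof does not use Theorem~\ref{thm:CKLOT}.

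Our second result needs neither large degrees nor regularity of the individual graphs. A family is \emph{$D$-balanced} if it has exactly $D$ edges of each color and exactly $2D$ edges at each vertex. Being balanced is necessary for having a Hamilton decomposition.

\begin{definition}[Mixing family]
A family is \emph{$(\nu,\tau)$-mixing} if, for every partition $V=A\cup B$ with $|A|,|B|\ge\tau n$, there are at least $\nu n^2$ pairs $(u,i)$ such that in $G_i$ the vertex $u$ has at least $\nu n$ neighbors in each of $A$ and $B$.
\end{definition}

\begin{theorem}\label{thm:mixing}
For all $\alpha,\nu>0$ and all sufficiently large $n$, every $D$-balanced $(\nu,\alpha/3)$-mixing family with $D\ge\alpha n^2$ has a Hamilton decomposition.
\end{theorem}

\begin{corollary}\label{cor}
For all $\alpha,\nu,\epsilon>0$ and all sufficiently large $n$, a family has a Hamilton decomposition in each of the following cases.
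\begin{itemize}
\item[(i)] Its graphs are $d$-regular with $d\ge\alpha n$, and at least $\nu n$ of them are robust $(\nu,\alpha/6)$-expanders.
\item[(ii)] It is balanced, and its graphs have minimum degree at least $(1/2+\epsilon)n$.
\end{itemize}
\end{corollary}

\begin{proof}
Consider a partition $V=A\cup B$ with $|A|\ge|B|\ge\tau n$. In (i) take $\tau=\alpha/6$. Expansion of $A$ and of $B$ shows that each expander has at least $2\nu n$ vertices with $\nu n$ neighbors on both sides. In (ii) take $\tau=1/12$. In each $G_i$, every vertex has at least $\epsilon n$ neighbors in $A$, and by averaging at least $n/4$ vertices have at least $|B|/4$ neighbors in $B$. In both cases Theorem~\ref{thm:mixing} applies.
\end{proof}

For an arbitrary family $\G$, let $\reg(\G)$ be the largest $D$ such that $\G$ has a $D$-balanced subfamily, obtained by deleting edges. Clearly $\G$ has at most $\reg(\G)$ edge-disjoint Hamilton transversals.

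\begin{theorem}\label{thm:packing}
For every $\epsilon>0$ and all sufficiently large $n$, every family $\G$ of graphs of minimum degree at least $(1/2+\epsilon)n$ has at least $\reg(\G)-\epsilon n^2$ edge-disjoint Hamilton transversals.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:outline} sketches the argument and states a completion theorem from which Theorems~\ref{thm:main} and~\ref{thm:mixing} follow. We build the absorber in Section~\ref{sec:absorber} and prove the completion theorem in Section~\ref{sec:completion}. Section~\ref{sec:nonextremal} contains the proofs of Theorems~\ref{thm:mixing} and~\ref{thm:packing}. Section~\ref{sec:extremal} treats the extremal families and proves Theorem~\ref{thm:main}.

\subsection{Notation}
Let $C$ be the set of colors. The members of $\Omega=V\cup C$ are called \emph{elements}. From now on an \emph{edge} is a triple $\{u,v,i\}$, which stands for the edge $uv$ of $G_i$, and a family is a set of edges. Paths and cycles never repeat a color, and their elements are their vertices and colors. A \emph{matching} is a set of edges no two of which share an element. A \emph{forest} is a possibly empty union of non-trivial paths no two of which share an element. We write $\Delta(E)$ for the largest number of edges of $E$ that contain one element.

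We identify sets with their indicator vectors. A \emph{signed set} is a difference $\pi=\pi^+-\pi^-$ of two disjoint sets of edges. The linear map $\partial$ sends an edge $\{u,v,i\}$ to $u+v+i\in\Z^\Omega$, so $\partial E$ is the degree vector of $E$. Let $\h\in\Z^\Omega$ equal $2$ on $V$ and $1$ on $C$. Thus a Hamilton transversal is a cycle $T$ with $\partial T=\h$, and $E$ is $D$-balanced if $\partial E=D\h$. For $W\subseteq\Omega$, the vector $\h_W$ agrees with $\h$ on $W$ and vanishes elsewhere, and $z(W)=\sum_{x\in W}z(x)$. Estimates on vectors are meant entrywise. Hierarchies of constants such as $a\ll b\ll c$ are chosen from right to left, and we ignore rounding where it does not matter.

\section{Proof outline and a completion theorem}\label{sec:outline}

We begin by setting aside a sparse random set $X$ of edges and a subset $L_0\subseteq X$. We then construct a small number of Hamilton transversals that cover $L_0$, avoid the rest of $X$, and have the following property. For \emph{every} $L\subseteq X$ with the same degrees as $L_0$, they can be rerouted to cover $L$ in place of $L_0$. After that it suffices to cover all the edges outside $X$ with the correct number of further transversals, because the leftover $L$ then automatically has the same degrees as $L_0$.

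Absorbing every possible leftover of a reserved set is an idea from the refined absorption of Delcourt and Postle~\cite{DP}; see also Keevash~\cite{Kee}. In those works the leftover is broken into small divisible pieces. Here a balanced leftover is spanning, so it has no such pieces. We instead write $L-L_0$ as a combination of short relations from a fixed sparse list, and we implement this combination by a network of bounded gadgets. The network uses expanders much as Montgomery~\cite{Mon} uses sparse templates in absorption.

The further transversals are chosen one at a time at random, so that no edge is much more likely than average. This follows the approach of~\cite{AC} and~\cite{JKS}, and each transversal is built by the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}.

In a regular family of Dirac graphs that is not mixing, almost every graph is close to one fixed complete bipartite graph or to its complement. In that case we first share the atypical edges among $dn/2$ small forests, which play the role of the exceptional systems of~\cite{CKLOT}. The definitions below let us treat all cases together. They are versions of the lattices of Keevash and Mycroft~\cite{KM} and of the reachability of Lo and Markstr\"om~\cite{LM}.

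\subsection{The completion theorem}

\begin{definition}[Frame]
A \emph{frame} consists of a set $\Omega'\subseteq\Omega$, a partition of $\Omega'$ into \emph{classes}, and a list of \emph{types} of edges, in one of the following four forms. Here $A,B$ are classes of vertices and $C_0,C_1$ are classes of colors.
\begin{itemize}
\item[(F1)] Classes $A,C_0$ and type $AAC_0$.
\item[(F2)] Classes $A,B,C_1$ and type $ABC_1$.
\item[(F3)] Classes $A,B,C_0$ and types $AAC_0$, $BBC_0$.
\item[(F4)] Classes $A,B,C_0,C_1$ and types $AAC_0$, $BBC_0$, $ABC_1$.
\end{itemize}
A \emph{host} is a set of edges of the listed types. In {\rm(F3)} the \emph{regions} are $A$ and $B$. In the other forms the only region is $V\cap\Omega'$.
\end{definition}

Each type determines a vector of class sums, and these vectors are linearly independent. Let $\Lambda$ be the set of $z\in\Z^\Omega$ that vanish outside $\Omega'$ and whose class sums are an integer combination of these vectors. Explicitly, the conditions on the sums are $z(V)=2z(C)$ and, in addition,
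\begin{equation}\label{eq:lattice}
z(A)=z(B)\ \text{ in (F2)},\qquad z(B)\equiv z(C_1)\pmod 2\ \text{ in (F3) and (F4)},
\end{equation}
where $C_1=\emptyset$ in (F3).

Given some elements called \emph{roots}, a \emph{configuration} is a set or signed set of edges of the host, each of which contains at most one root. Its other elements are \emph{new}. Two kinds of configurations rooted at $x,y$ are basic. A \emph{connector} is a path from $x$ to $y$ with at least two edges. An \emph{arrow} from $x$ to $y$ is a signed set $a$ such that, for some $W$ avoiding $x$ and $y$, the sets $a^-$ and $a^+$ are matchings covering exactly $W\cup\{x\}$ and $W\cup\{y\}$. Note that $\partial a=y-x$.

\begin{definition}[Rich host]
A host is \emph{$(\eta,s)$-rich} if each of the following collections contains, for some $b\le s$, at least $\eta n^b$ configurations with exactly $b$ new elements.
\begin{itemize}
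\item[(R1)] For each type, the single edges of that type (with no roots).
\item[(R2)] For any two elements of one class, the arrows from the first to the second.
\item[(R3)] For any two vertices of one region, the connectors between them.
\end{itemize}
\end{definition}

A forest $F$, whose edges need not have the listed types, is \emph{admissible} if $\h-\partial F\in\Lambda$ and, in the case (F3), some path of $F$ has its ends in different regions. A list of forests is \emph{$\gamma$-small} if each forest has at most $\gamma n$ edges and each element of $\Omega'$ lies in at most $\gamma n^2$ of the forests.

\begin{theorem}[Completion theorem]\label{thm:completion}
Let $0<1/n\ll\gamma\ll\eta,1/s$. Let $H$ be an $(\eta,s)$-rich host, and let $F_1,\dots,F_D$ be a $\gamma$-small list of admissible forests. Suppose that $H,F_1,\dots,F_D$ are pairwise edge-disjoint and that their union is $D$-balanced. Then this union has a Hamilton decomposition.
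\end{theorem}

We say that there are \emph{many} configurations of some kind if, for some $b=O(1)$, there are $\Omega(n^b)$ of them with exactly $b$ new elements. A uniformly random one of these contains a given non-root element with probability $O(1/n)$. It contains a given edge $f$ with probability
\begin{equation}\label{eq:marginal}
O(n^{-2})\ \text{ if $f$ contains a root},\qquad O(n^{-3})\ \text{ otherwise.}
\end{equation}
Consequently, forbidding $\gamma n$ non-root elements, or a set of edges $E$ with $\Delta(E)\le\gamma n^2$, destroys only an $O(\gamma)$ fraction of them.

We often build a configuration in a bounded number of stages, each rooted at elements that are already present. The new elements of each stage are always taken to be distinct from all earlier elements. If every stage has many outcomes, then, by the pigeonhole principle, so does the whole construction.

\subsection{Standard tools}
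We use the Chernoff bound, the bounded differences inequality, and the following martingale form of the Chernoff bound; see~\cite{McD}. If $Z_1,Z_2,\ldots\in[0,a]$ and the sum of the expectations of the $Z_j$, each conditioned on the past, is always at most $m$, then
\begin{equation}\label{eq:chernoff}
\Pr\Big(\sum\nolimits_j Z_j\ge 2m\Big)\le e^{-m/(3a)}.
\end{equation}
The configurations counted in (R1)--(R3) have at most $s$ edges. So \eqref{eq:marginal} and the bounded differences inequality give the next lemma.

\begin{lemma}\label{lem:inherit}
Fix $\eta,s$ and $p>0$. If each edge of an $(\eta,s)$-rich host is kept independently with probability at least $p$, then with probability $1-o(1)$ the result is $(p^s\eta/2,s)$-rich.
\end{lemma}

\begin{theorem}[Pippenger and Spencer~\cite{PS}, Kahn~\cite{Kahn}]\label{thm:PS}
For all $k$ and $\epsilon>0$ there is $\delta>0$ such that the following holds. Suppose that a $k$-uniform multihypergraph has maximum degree at most $N$, and that any two of its vertices lie in at most $\delta N$ edges. Then its edges can be partitioned into at most $(1+\epsilon)N$ matchings.
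\end{theorem}

There is an absolute constant $k_0$ such that every finite set $N$ carries a $k_0$-regular multigraph in which at least $|S|$ edges leave each set $S$ with $|S|\le|N|/2$; see~\cite{HLW}. Loops are allowed and are counted once. We call such a multigraph an \emph{expander on $N$}. The max-flow min-cut theorem gives the following.

\begin{lemma}\label{lem:flow}
Let $m$ be a positive integer, and let $\delta:N\to\Z$ have sum zero and satisfy $|\delta|\le m$. Then an expander on $N$ has an integer flow, of value at most $m$ along each edge, whose net inflow is $\delta$.
\end{lemma}

\section{The absorber}\label{sec:absorber}

In this section $H$ is an $(\eta,s)$-rich host, $n$ is large, and all edges belong to $H$. Implicit constants depend only on $\eta$, $s$, and the sizes of the objects that are said to be bounded.

\subsection{Local gadgets}

\begin{lemma}\label{lem:realize}
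Let $z\in\Lambda$ have bounded $\ell_1$-norm. There are many signed sets $\pi$, rooted at the support of $z$, with $\partial\pi=z$ and the following properties. Each new element lies in exactly one edge of each sign. Each root $x$ lies in exactly $|z(x)|$ edges, all of the sign of $z(x)$.
\end{lemma}

\begin{proof}
By (R1), choose a signed set $\pi_0$ of disjoint edges on new elements such that $\partial\pi_0$ has the same class sums as $z$. Write $z-\partial\pi_0$, without cancellation, as a sum of vectors $y-x$ with $x,y$ in a common class. Add to $\pi_0$ one arrow for each summand.
\end{proof}

\begin{lemma}\label{lem:join}
Let $Q^-,Q^+$ be bounded forests with $\partial Q^+-\partial Q^-=\h_W$, where $W$ is a possibly empty set that avoids $Q^-$. There are many configurations $J$, rooted at the elements of $Q^+$, such that $Q^-\cup J$ and $Q^+\cup J$ are forests whose paths have the same pairs of ends.
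\end{lemma}

\begin{proof}
The two forests have the same set of ends, and each path lies in one region. Suppose that a region contains at least four ends, and let $u$ be one of them. Some other end $v$ in this region is joined to $u$ by a path in neither forest. Add a connector between $u$ and $v$ to both forests. Repeat until each region has at most two ends.
\end{proof}

Let $W$ be a bounded set with $\h_W\in\Lambda$. Apply Lemma~\ref{lem:realize} to $\h_W$, and then Lemma~\ref{lem:join} to $\pi^-$ and $\pi^+$. We obtain many pairs of forests $(P^-,P^+)$, rooted at $W$, with the same pairs of ends, such that the elements of $P^+$ are those of $P^-$ together with $W$. We call such a pair a \emph{$W$-absorber}. Note that $\partial(P^+-P^-)=\h_W$.

\begin{definition}[Gadget]
A \emph{piece} is a non-empty set of forests that all have the same elements and the same pairs of ends. A \emph{gadget} is a finite list of pieces. A \emph{value} of the gadget is a sum obtained by choosing one forest from each piece.
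\end{definition}

If a Hamilton transversal contains one forest of a piece, then replacing it by another forest of that piece gives a Hamilton transversal. Different pieces of a gadget may share elements, since they will then be put into different transversals.

\begin{lemma}\label{lem:switch}
Let $\pi$ be a bounded signed set with $\partial\pi=0$. There are many sets $S$, rooted at the elements of $\pi$, for which some bounded gadget has both $S+\pi^-$ and $S+\pi^+$ as values.
\end{lemma}

\begin{proof}
If $\pi^-$ and $\pi^+$ are matchings, then Lemma~\ref{lem:join} gives such a gadget with one piece. We reduce the general case to this one.

For each edge $e$ of $\pi$, with sign $\epsilon_e$, choose an edge $e'$ of the same type on new elements. Fix a class-preserving bijection $x\mapsto x_e$ from $e$ to $e'$, and choose arrows $a_{e,x}$ from $x$ to $x_e$. At each element $x$, pair the positive edges of $\pi$ containing $x$ with the negative ones. For each pair $(e,f)$ at $x$, with $e$ positive, choose an arrow $a'_{e,x}$ from $x_e$ to $x_f$. Then $\pi$ is the sum of the following signed sets:
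\begin{gather*}
\epsilon_e\Big(e-e'+\sum_{x\in e}a_{e,x}\Big)\ \text{ for each $e$},\qquad
a_{f,x}-a_{e,x}-a'_{e,x}\ \text{ for each pair},\\
\text{and}\qquad\sum_e\epsilon_e e'+\sum_{\text{pairs}}a'_{e,x}.
\end{gather*}
Each of these is a difference of two matchings and lies in the kernel of $\partial$. Each edge outside $\pi$ occurs in them exactly once with each sign. Take one piece for each summand, and let $S$ consist of the edges outside $\pi$ and the added connectors. Choosing all the negative parts gives $S+\pi^-$, and choosing all the positive parts gives $S+\pi^+$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $Z_1,\dots,Z_q$ be a bounded number of bounded sets of edges with $\partial Z_1=\dots=\partial Z_q$. There are many sets $S$, rooted at the elements of $Z_1$, for which some bounded gadget has all of $S+Z_1,\dots,S+Z_q$ as values.
\end{lemma}

\begin{proof}
Close each $f\in Z_1$ into a cycle with a connector. Let $U$ be the union of these connectors, and let $W_f$ be the set of elements of the cycle through $f$. Then $\h_{W_f}\in\Lambda$ and $\sum_f\h_{W_f}=\partial(Z_j+U)$ for every $j$.

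For each $f$ choose $W_f$-absorbers $(P^-_{f,j},P^+_{f,j})$ for $1\le j\le q$. The $q$ forests $P^+_{f,j}\cup\bigcup_{l\ne j}P^-_{f,l}$ form a piece. Define signed sets
\[
a_j=\sum_f(P^+_{f,j}-P^-_{f,j}),\qquad \pi_j=Z_j+U-a_j .
\]
Then $\partial\pi_j=0$ and $\pi_j^-=a_j^+$. Add to our pieces a gadget from Lemma~\ref{lem:switch} for each $\pi_j$, with set $S_j$.

Fix $j$. Choose the $j$th forest in the piece of every $f$. Choose the value $S_j+\pi_j^+$ in the gadget of $\pi_j$, and the value $S_l+\pi_l^-$ for each $l\ne j$. The total is
\[
\sum_{f,l}P^-_{f,l}+a_j+\sum_l(S_l+a_l^+)+\pi_j=\Big(\sum_{f,l}P^-_{f,l}+\sum_l(S_l+a_l^+)+U\Big)+Z_j .
\]
The bracket is a sum of disjoint sets and does not depend on $j$. We take it as $S$.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $\gamma>0$ be sufficiently small. Suppose that we are given a list of requests. Each request has a bounded non-empty set of roots and many configurations that satisfy it, with uniform implicit constants. Suppose that each element is a root of at most $\gamma n^2$ requests, and let $\Delta(E)\le\gamma n^2$. Then all requests can be satisfied by edge-disjoint configurations that avoid $E$ and whose union has maximum degree $O(\gamma n^2)$.
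\end{lemma}

\begin{proof}
Choose the configurations greedily. For a large constant $M$, stop using an element as a new element once it has been so used $M\gamma n^2$ times. There are at most $2\gamma n^3$ requests, so this excludes $O(n/M)$ elements. The used edges always have maximum degree $O(M\gamma n^2)$. Thus at each step only a fraction $O(1/M)+O(M\gamma)<1$ of the configurations is unavailable.
\end{proof}

\subsection{Absorbing every leftover}

\begin{lemma}[Absorber lemma]\label{lem:absorber}
Let $1/n\ll\rho\ll\eta,1/s$, and let $L_0\subseteq X\subseteq H$ with $\Delta(X)=O(\rho n^2)$. There are a set $S\subseteq H\setminus X$ with $\Delta(S)=O(\rho n^2)$ and a gadget whose pieces have bounded size with the following property. For every $L\subseteq X$ with $\partial L=\partial L_0$, the gadget has $S+L$ as a value.
\end{lemma}

\begin{proof}
Introduce a formal symbol $[e]$ for each $e\in X$, and a symbol $[x,y]$ for each two elements of a common class, with $[y,x]=-[x,y]$ and $[x,x]=0$. Put $\partial[e]=\partial e$ and $\partial[x,y]=y-x$. A \emph{relation} is a signed sum $R$ of at most five symbols with $\partial R=0$.

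\begin{claim}\label{clm:relations}
There is a list $\mathcal R$ of relations, in which each element occurs $O(\rho n^2)$ times, such that for every $L\subseteq X$ with $\partial L=\partial L_0$ we can write
\begin{equation}\label{eq:relations}
\sum_{e\in L}[e]-\sum_{e\in L_0}[e]=\sum_{R\in\mathcal R}\epsilon_RR\qquad\text{with }\epsilon_R\in\{-1,0,1\}.
\end{equation}
\end{claim}

\begin{proof}
For each type, take an expander on the edges of $X$ of that type. For each of its non-loop edges $ee'$, fix a class-preserving bijection $x\mapsto x'$ from $e$ to $e'$, and list the relation $[e']-[e]-\sum_{x\in e}[x,x']$. The types are linearly independent, so $L$ and $L_0$ have equally many edges of each type. By Lemma~\ref{lem:flow}, we can subtract from the left side of \eqref{eq:relations} a $\{-1,0,1\}$-combination of these relations so that no symbol $[e]$ remains.

What remains is an integer combination $\psi$ of the symbols $[x,y]$ with $\partial\psi=0$, which we call a \emph{circulation}. Its coefficients satisfy $|\psi_{xy}|\le\mu_{xy}$, where $\mu$ is a multigraph of maximum degree $O(\rho n^2)$ that does not depend on $L$.

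We now describe a reduction. Let $W$ be a set of $N$ elements in one class, and let $\mu$ be a multigraph on $W$ of maximum degree at most $M$. Partition $W$ into non-empty parts $W_1,\dots,W_q$ of nearly equal sizes, and take maps $\phi_j:W\to W_j$ whose fibers have size $O(q)$. For each pair $xy$ and each $j$, list $\lceil\mu_{xy}/q\rceil$ copies of
\[
R_{xy}^j=[x,y]+[y,\phi_jy]-[\phi_jx,\phi_jy]-[x,\phi_jx].
\]
An element occurs in these at most $M+qN$ times as $x$ or $y$, and $O(q)\cdot(M/q+N)$ times as an image.

Every circulation $\psi$ bounded by $\mu$ is a sum of circulations $\psi^1,\dots,\psi^q$ with $|\psi^j_{xy}|\le\lceil\mu_{xy}/q\rceil$. Indeed, by integrality of flows, each coefficient of $\psi/q$ can be rounded up or down so as to give a circulation; subtract this and repeat with $q-1$. Since $\partial\psi^j=0$, the terms $[x,\phi_jx]$ cancel in $\sum_{xy}\psi^j_{xy}R^j_{xy}$, so this sum equals $\psi^j-\phi_j(\psi^j)$. Thus the listed relations reduce $\psi$ to circulations inside the parts $W_j$. These are bounded by fixed multigraphs of maximum degree $O(M+qN)$.

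Apply the reduction to each class with $q=\lceil\sqrt N\rceil$, and then to each resulting part with the partition into singletons. After this nothing remains. Both times $qN=O(n^{3/2})$, so each element occurs $O(\rho n^2)$ times in total.
\end{proof}

We turn $\mathcal R$ into a network. It has one node for each $R\in\mathcal R$, and further nodes called \emph{ports}. A symbol $\sigma$ has one port for each of its occurrences in a relation, and this port is linked to the node of that relation. If $\sigma=[e]$, then $\sigma$ has one more port, called the \emph{terminal} of $e$. The ports of each symbol are also linked to each other by an expander, with its loops omitted. The network has bounded degree, and each link belongs to one symbol.

For each link of a symbol $\sigma$, and each of its two directions, choose a signed set $w$ with $\partial w=\partial\sigma$ from Lemma~\ref{lem:realize}. We call $w$ a \emph{wire}. By Lemma~\ref{lem:embed}, the wires can be chosen to be edge-disjoint from each other and from $X$, with total maximum degree $O(\rho n^2)$.

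Each node \emph{holds} some edges. If a wire $w$ from $p$ to $p'$ is idle, then $p$ holds $w^+$ and $p'$ holds $w^-$. If it is active, then they exchange these sets, which moves $\partial\sigma$ from the degree vector of $p$ to that of $p'$. In the \emph{base state} all wires are idle, and the terminal of $e$ holds $e$ exactly when $e\in L_0$.

Now let $\partial L=\partial L_0$, and let the terminal of $e$ hold $e$ exactly when $e\in L$. We claim that wires can be activated so that the edges held by every node have the same degree vector as in the base state. For each occurrence of $\pm\sigma$ in a relation $R$, move $\pm\epsilon_R\,\partial\sigma$ from the port to the node of $R$. That node gains $\epsilon_R\,\partial R=0$. Each port of $\sigma$ now has a surplus of $-1$, $0$, or $1$ times $\partial\sigma$. By \eqref{eq:relations}, these coefficients sum to zero over the ports of $\sigma$. Lemma~\ref{lem:flow} therefore lets us cancel them along the expander, which proves the claim.

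Finally, for each node $p$, consider the bounded set of edges that $p$ can ever hold. Apply Lemma~\ref{lem:select} to all of its subsets that have the same degree vector as $p$ has in the base state. (If $p$ holds nothing in the base state, no gadget is needed.) By Lemma~\ref{lem:embed}, the resulting sets $S_p$ can be chosen to be edge-disjoint from each other, from the wires, and from $X$, with total maximum degree $O(\rho n^2)$. Let $S$ consist of all the $S_p$ and all edges of the wires, and combine the gadgets. In the state found above, every edge of $L$ and every edge of a wire is held by exactly one node, and no other edge is held. Hence $S+L$ is a value.
\end{proof}

\section{Proof of the completion theorem}\label{sec:completion}

\subsection{A random Hamilton transversal}

\begin{lemma}\label{lem:one}
Let $1/n\ll\gamma\ll\eta,1/s$. Let $H$ be an $(\eta,s)$-rich host with $\partial H=D\h\pm\gamma n^2$ on $\Omega'$, and let $F$ be an admissible forest with at most $\gamma n$ edges. There is a random Hamilton transversal $T\supseteq F$ with $T\setminus F\subseteq H$ such that, for every $f\in H$,
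\[
\Pr(f\in T\setminus F)\le
\begin{cases}2/D&\text{if $f$ shares no element with $F$,}\\ O_{\eta,s}(n^{-2})&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Choose $\gamma\ll1/t\ll\xi\ll\beta\ll\eta,1/s$. Implicit constants depend only on $\eta$ and $s$, unless a subscript says otherwise. By (R1) we have $D=\Theta(n^2)$.

A \emph{block} is a non-empty set $W$ of at most four elements with $\h_W\in\Lambda$. Every set $Y$ with $\h_Y\in\Lambda$ can be partitioned into blocks. Indeed, $Y$ has equally many vertices and colors, and by \eqref{eq:lattice} it has an even number of colors in $C_1$. Group each color of $C_0$ with one vertex, and each two colors of $C_1$ with two vertices. In (F2) take these two vertices from different classes.

\step{Step 1: Absorbers.}
An absorber for a block is described by the sequence of its new elements and by one of boundedly many patterns, which records its edges in terms of positions in the sequence and in the block. For each pattern, sample $\beta n$ sequences uniformly and independently. Keep those that describe an absorber for some block and share no element with $F$ or with another sample.

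The expected number of samples that meet $F$ or another sample is $O(\beta^2n)$. By Markov's inequality and the Chernoff bound, with probability at least $1/2$ every block has $\Omega(\beta n)$ absorbers among those kept. Condition on this event. The expected number of kept absorbers whose sequences contain one, two, or three given elements is $O(\beta)$, $O(\beta/n)$, or $O(\beta/n^2)$ respectively.

\step{Step 2: First connections.}
In each region choose two disjoint \emph{marked} edges of $H$ uniformly at random on unused elements. Consider the paths of $F$, the paths of the forests $P^-$ of the kept absorbers, and the marked edges. Arrange and orient them cyclically so that facing ends of consecutive paths lie in the same region, and so that the two marked edges of each region are consecutive. This is possible in (F3) because, by admissibility and \eqref{eq:lattice}, the number of paths of $F$ with ends in different regions is even and positive.

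Leave a gap between the two marked edges of each region. Join all other facing ends, one pair at a time, by uniformly random connectors on unused elements. Only $O(\beta n)$ elements are used, so at least half of the connectors in (R3) are always available. Let $F'$ be the resulting forest, which has at most two paths. By \eqref{eq:marginal} and Step~1, an edge $f$ lies in $F'\setminus F$ with probability $O(\beta n^{-2})$ if it shares no element with $F$, and with probability $O(n^{-2})$ otherwise. Edges that share an element with $F$ will not be used later.

\step{Step 3: A reservoir.}
Put each element not in $F'$ into a set $U$ independently with probability $\xi$. With probability $1-o(1)$, the set $U$ contains a $\xi$ fraction of the unused elements of each class up to an error of $n^{2/3}$, and for each pair in (R3) it contains the new elements of an $\Omega(\xi^s)$ fraction of the connectors. Condition on this. Let $\Omega''$ be the set of elements in neither $F'$ nor $U$, and let $H''$ consist of the edges of $H$ inside $\Omega''$.

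\step{Step 4: Regularizing the weights.}
We find weights $w(f)=(1\pm O(\beta))/D$ on $H''$ with $\partial w=\h\pm o(1)$ on $\Omega''$. Start with $w=1/D$, so that the error $\delta=\h_{\Omega''}-\partial w$ is $O(\beta)$. We have $\h-\partial F'\in\Lambda$, and $F'$ has at most four ends. By the choice of $U$, the class sums of $\delta$ are therefore within $o(n)$ of a real combination of the types. By (R1), we can make them $o(n)$ by adding to $w$ a constant of size $O(\beta n^{-2})$ on each type. The error is still $O(\beta)$.

For $x,y$ in a class $Y$ of $\Omega''$, let $a_{xy}$ be the average of many arrows from $x$ to $y$ in $H''$. For each class $Y$, add
\[
\sum_{x,y\in Y}\frac{\delta(y)-\delta(x)}{2|Y|}\,a_{xy}
\]
to $w$. This replaces $\delta$ on $Y$ by its average, which is $o(1)$. By \eqref{eq:marginal}, it changes each weight by $O(\beta n^{-2})$.

\step{Step 5: Covering $\Omega''$ by long paths.}
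Generate a walk with $t$ edges as follows. Choose the first edge with probability proportional to $w$, and orient it uniformly. From each vertex reached, leave along an edge at that vertex chosen with probability proportional to $w$. This walk is stationary, so each of its edges has the distribution of the first. Any particular walk has probability $O_t(n^{-2t-1})$. Hence, even given the element in one position, the walk repeats an element, or contains another given element, with probability $O_t(1/n)$.

Give each directed path $P$ with $t$ edges the weight
\[
\omega(P)=\Big(1-\frac1t\Big)\frac{w(H'')}{t+1}\Pr(\text{the walk is }P).
\]
The paths through an element of $\Omega''$ have total weight between $1-3/t$ and $1$, and those through two given elements have total weight $O_t(1/n)$. The paths containing an edge $f$ have total weight at most $w(f)$. Those with a given end have total weight $O(1/t)$.

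For a very large $N$, apply Theorem~\ref{thm:PS} to the multihypergraph on $\Omega''$ that has $\lfloor N\omega(P)\rfloor$ copies of the element set of each $P$. Choose one of the $(1+1/t)N$ matchings uniformly, allowing empty ones. This gives a random set of disjoint paths, called \emph{tiles}, that contains each $P$ with probability between $(1-2/t)\omega(P)$ and $\omega(P)$. Each element of $\Omega''$ is missed with probability $O(1/t)$. Condition on the event that at most $\xi n$ elements are missed, which has probability at least $0.9$. Then each edge lies in a tile with probability at most $1.2/D$.

\step{Step 6: Closing the cycle.}
There are at most $n/t$ tiles. Insert each into the gap in its region, and join facing ends by uniformly random connectors on unused elements of $U$. Since $1/t\ll\xi$, an $\Omega(\xi^s)$ fraction of the connectors is always available. We obtain a cycle $T_0\supseteq F'$. A given vertex is an end of a tile or of a marked edge with probability $O(1/t)$. So, by \eqref{eq:marginal}, a given edge lies in one of these connectors with probability $O_\xi(1/t)\,n^{-2}$.

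\step{Step 7: Absorbing the remaining elements.}
Let $Y$ be the set of elements not in $T_0$. Then $|Y|=O(\xi n)$ and $\h_Y=\h-\partial T_0\in\Lambda$. Partition $Y$ into blocks. For each block $W$ in turn, choose uniformly one of the $\Omega(\beta n)$ kept $W$-absorbers that have not been used, and replace its $P^-$ by $P^+$. The result is a Hamilton transversal $T$.

By Step~1, a given edge is added here as an edge without a root with probability $O(\beta n^{-2})$. For an edge to be added with root $x$, three things must happen. Its other two elements lie in a common kept absorber, and the expected number of such absorbers is $O(\beta/n)$. The element $x$ lies in $Y$, which has probability $O(\xi)$ given Steps 1 and 2. Finally, that absorber is chosen for the block of $x$, which has conditional probability $O(1/(\beta n))$. So this case has probability $O(\xi n^{-2})$.

In total, an edge that shares no element with $F$ lies in $T$ with probability at most $1.2/D+O(\beta n^{-2})\le2/D$.
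\end{proof}

\begin{lemma}[Packing lemma]\label{lem:pack}
Let $1/n\ll\gamma\ll\epsilon,\eta,1/s$. Let $H$ be an $(\eta,s)$-rich host with $\partial H=D\h\pm\gamma n^2$ on $\Omega'$. Let $F_1,\dots,F_r$ be a $\gamma$-small list of admissible forests with $r\le D-\epsilon n^2$. Then there are Hamilton transversals $T_c\supseteq F_c$ such that the sets $T_c\setminus F_c$ are pairwise disjoint subsets of $H$.
\end{lemma}

\begin{proof}
Choose $T_1,T_2,\dots$ in turn by Lemma~\ref{lem:one}, each time deleting $T_c\setminus F_c$ from the host. After $c$ steps the host has degrees $(D-c)\h\pm3\gamma n^2$ on $\Omega'$, and $D-c\ge\epsilon n^2$. So we only need to check that it stays rich.

Split the steps into at most $100s/\epsilon$ rounds of at most $\epsilon n^2/(100s)$ steps each. We show that, with probability $1-o(1)$, at least half of each collection in (R1)--(R3) survives each round. We stop the process as soon as this fails. Thus the host is $(\eta',s)$-rich whenever Lemma~\ref{lem:one} is applied, where $\eta'=2^{-100s/\epsilon}\eta\gg\gamma$.

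An edge $f$ shares an element with at most $3\gamma n^2$ forests. Over one round, the conditional probabilities that $f$ is used therefore sum to at most $2/(100s)+O_{\eta',s}(\gamma)\le1/(10s)$. A configuration has at most $s$ edges. Hence the conditional expectations of the fractions of a collection destroyed in the steps of a round sum to at most $1/10$. A transversal has $n$ edges and at most two at each root, so by \eqref{eq:marginal} one step destroys an $O_{\eta',s}(n^{-2})$ fraction. By \eqref{eq:chernoff}, more than a fifth of the collection is destroyed with probability $e^{-\Omega(n^2)}$. A union bound over the $O(n^2)$ collections and the rounds completes the proof.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:completion}}]
Choose $\gamma\ll\epsilon\ll\rho\ll\eta,1/s$. We have $\partial H=D\h\pm2\gamma n^2$ on $\Omega'$, and $D\ge\eta n^2$ by (R1).

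We use the following observation twice. Suppose that we have a $\delta$-small list of $\Omega(\sqrt\delta n^2)$ admissible forests, where $\delta$ is small. Suppose that we also have some bounded forests in $H$, with each element in $O(\delta n^2)$ of them. Then each bounded forest can be added to a member of the list with which it shares no element, so that the list remains admissible and is $O(\sqrt\delta)$-small. To see this, add them greedily. Each has an element in common with only $O(\delta n^2)$ members, and we may avoid the members that have already received more than twice the final average.

\step{Step 1: The absorber.}
Put each edge of $H$ into $X$ independently with probability $\rho$, and split $X$ uniformly at random into $L_0$ and $X_1$. By Lemma~\ref{lem:inherit} and the Chernoff bound, we can fix an outcome in which $X$ is $(\rho^s\eta/2,s)$-rich and, on $\Omega'$,
\[
\partial X=\rho D\h\pm\gamma n^2,\qquad \partial X_1=\tfrac12\rho D\h\pm\gamma n^2 .
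\]
Take $S$ and the gadget from Lemma~\ref{lem:absorber}, and choose one forest from each piece so that their sum is $S+L_0$. Add these forests to the first $r_0=\sqrt\rho\, n^2$ of the $F_c$, using the observation. Extend the resulting $r_0$ forests to Hamilton transversals by Lemma~\ref{lem:pack}, with the host $H\setminus(X\cup S)$. Let $H_1$ be the part of this host that remains unused. Since $\Delta(H\setminus H_1)=O(\sqrt\rho\, n^2)$, the host $H_1$ is $(\eta/2,s)$-rich.

\step{Step 2: An approximate decomposition.}
The uncovered edges are those of $H_1$, of $X_1$, and of the remaining forests, and they form a $(D-r_0)$-balanced family. Hence $\partial H_1=D_1\h\pm3\gamma n^2$ on $\Omega'$, where $D_1=D-r_0-\rho D/2$. By Lemma~\ref{lem:pack}, extend $\lfloor D_1-\epsilon n^2\rfloor$ further forests to Hamilton transversals within $H_1$. The unused part $H_2$ of $H_1$ has $\Delta(H_2)=O(\epsilon n^2)$. The number of forests that remain is $r=\rho D/2+\epsilon n^2+O(1)$. Let $F^*$ be their union. Then
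\begin{equation}\label{eq:count}
\partial(H_2+F^*+X_1)=r\h .
\end{equation}

\step{Step 3: Covering down to $X$.}
Add the edges of $H_2$ to the last $r$ forests, using the observation. Extend these forests to Hamilton transversals by Lemma~\ref{lem:pack} with the \emph{whole} of $X$ as the host. This is possible since $r\le2\rho D/3$ and $\epsilon\ll\rho$. Let $L\subseteq X$ be the set of edges not used in this step. Then $\partial(H_2+F^*+X-L)=r\h$, and comparing with \eqref{eq:count} gives $\partial L=\partial L_0$.

\step{Step 4: Absorbing.}
The transversals of Steps 2 and 3 cover $X\setminus L$, and those of Step~1 cover $L_0$. Every edge outside $X$ is covered exactly once. Change the forests chosen from the pieces so that the gadget takes the value $S+L$. The transversals of Step~1 remain Hamilton transversals, and they now cover $L$ in place of $L_0$. So every edge is covered exactly once.
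\end{proof}

\section{Proof of the non-extremal case}\label{sec:nonextremal}

In this section we use the frame (F1) with $\Omega'=\Omega$. The empty forest is then admissible.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:mixing}}]
By Theorem~\ref{thm:completion} with empty forests, it suffices to show that $\G$ is $(\eta,s)$-rich for some $\eta,s$ that depend only on $\alpha$ and $\nu$. Condition (R1) is clear.

Let $\kappa\ll\alpha,\nu$. Call two vertices $x,y$ \emph{friends} if at least $\kappa n^2$ pairs $(u,i)$ satisfy $x,y\in N_{G_i}(u)$. Each such pair gives the arrow $\{y,u,i\}-\{x,u,i\}$. By convexity there are also $\Omega(n^3)$ connectors with two edges between $x$ and $y$.

At least $\alpha n^2$ of the sets $N_{G_i}(u)$ have size at least $\alpha n$. All these sets together contain at most $\kappa n^4$ ordered pairs of non-friends, so one of them contains at most $\kappa n^2/\alpha$. Delete from it the vertices with at least $\alpha n/10$ non-friends in it. This leaves a set $V_1$ of at least $\alpha n/2$ vertices, any two of which have at least $\alpha n/4$ common friends in $V_1$.

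Suppose that $V_j\supseteq V_1$ has been defined and $|V_j|\le(1-\alpha/3)n$. By the mixing property, at least $\nu^3n^4$ choices of $(u,i,x,y)$ have $x\in V_j$, $y\notin V_j$, and $x,y\in N_{G_i}(u)$. So at least $\nu^3n^2/2$ pairs of friends cross between $V_j$ and its complement. Hence at least $\nu^3n/4$ vertices outside $V_j$ have at least $\nu^3n/4$ friends in $V_j$. Add them to form $V_{j+1}$. After at most $4/\nu^3$ steps we reach a set $V^*$ with $|V^*|>(1-\alpha/3)n$.

Any two vertices of $V^*$ are joined by $\Omega(n^b)$ chains of friends with $b$ inner vertices, for some bounded $b$: descend from both into $V_1$, and then pass through a common friend. Adding arrows, or concatenating connectors, along these chains gives many arrows and many connectors between the two vertices.

Every element lies in at least $\alpha n^2/2$ edges whose other vertices are in $V^*$. For colors $i,j$, take edges $\{u,v,i\}$ and $\{u',v',j\}$ of this kind. Their difference $\{u',v',j\}-\{u,v,i\}$, together with arrows from $u'$ to $u$ and from $v'$ to $v$, is an arrow from $i$ to $j$. For arbitrary vertices $x,y$, take edges $\{x,u,i\}$ and $\{y,u',j\}$ with $u,u'\in V^*$. Their difference, together with arrows from $u'$ to $u$ and from $j$ to $i$, is an arrow from $x$ to $y$. The same two edges and a connector between $u$ and $u'$ form a connector between $x$ and $y$. This proves (R2) and (R3).
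\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:packing}}]
Any two sets of the form $N_{G_i}(u)$ share at least $2\epsilon n$ vertices. So any two vertices, and any two colors, are joined by $\Omega(n^2)$ arrows with one edge of each sign, and any two vertices are joined by $\Omega(n^3)$ connectors with two edges. Thus $\G$ is $(\eta,3)$-rich for some $\eta=\eta(\epsilon)$.

By \cite[Lemma~4.2]{GGJKO}, there is $M=M(\epsilon)$ such that every large graph of minimum degree at least $(1/2+\epsilon)n$ has a fractional perfect matching whose edge weights are positive and within a factor $M$ of each other. Let $w$ be such a weighting on every $G_i$, so that $1/(Mn)\le w\le2M/n$. Let $H_0\subseteq\G$ be $D$-balanced with $D=\reg(\G)$, and put $\theta=\epsilon/2$. Keep each edge $f$ of $\G$ independently with probability
\[
(1-\theta)\,\mathbf 1_{H_0}(f)+\frac{\theta n\,w(f)}{2M}\ \in\ \Big[\frac{\theta}{2M^2},\,1\Big].
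\]
With probability $1-o(1)$, the result $H$ is rich by Lemma~\ref{lem:inherit} and satisfies $\partial H=D'\h\pm o(n^2)$, where $D'=(1-\theta)D+\theta n^2/(4M)\ge D-\theta n^2/2$. Lemma~\ref{lem:pack} with empty forests now gives $\lfloor D'-\theta n^2\rfloor\ge D-\epsilon n^2$ edge-disjoint Hamilton transversals.
\end{proof}

\section{Extremal families of Dirac graphs}\label{sec:extremal}

In this section $\G$ is a family of $d$-regular graphs with $d\ge n/2$, and $D=dn/2$. Given a labeling $\ell:\Omega\to\Z_2$, call an edge $\{u,v,i\}$ \emph{wrong} if $\ell(u)+\ell(v)+\ell(i)=1$. Let $A,B$ be the sets of vertices with labels $0,1$, and let $C_0,C_1$ be the sets of colors with labels $0,1$. An edge is \emph{crossing} if it has one vertex in each of $A$ and $B$. Implicit constants in this section are absolute.

\subsection{The structure of extremal families}

\begin{lemma}\label{lem:structure}
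Let $1/n\ll\nu\ll1$, and suppose that $\G$ is not $(\nu,1/12)$-mixing. Then there is a labeling with $O(\nu n^3)$ wrong edges such that $0\le|A|-|B|=O(\sqrt\nu\, n)$ and every vertex lies in at most $D$ wrong edges.
\end{lemma}

\begin{proof}
Take a partition $A\cup B$ that witnesses the failure of mixing, and label the vertices accordingly. For all but $\nu n^2$ pairs $(u,i)$, the set $N_{G_i}(u)$ lies in one side apart from at most $\nu n$ vertices. Let $p(u,i)$ be the label of that side, and define $p$ arbitrarily on the other pairs. Each side has total degree at least $n^3/24$, so each side occurs in this way. Hence both sides have $n/2\pm\nu n$ vertices.

It follows that, for all but $O(\nu n^3)$ triples $(u,v,i)$,
\[
\ell(v)=p(u,i)\iff uv\in G_i\iff \ell(u)=p(v,i).
\]
For these triples we have $p(u,i)+\ell(u)=p(v,i)+\ell(v)$. Let $\ell(i)$ be the most common value of $p(u,i)+\ell(u)$ over $u\in V$. Then $p(u,i)=\ell(u)+\ell(i)$ for all but $O(\nu n^2)$ pairs, so only $O(\nu n^3)$ edges are wrong.

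Only $O(\sqrt\nu\, n)$ vertices lie in at least $\sqrt\nu\, n^2$ wrong edges. Relabel these vertices so as to minimize the number of wrong edges. Afterwards at most half of the $2D$ edges at each of them are wrong, and every other vertex lies in $O(\sqrt\nu\, n^2)$ wrong edges. Finally, changing all vertex labels does not change which edges are wrong, so we may assume that $|A|\ge|B|$.
\end{proof}

Together with Theorem~\ref{thm:mixing}, this shows that even for $d\ge n/2$ a regular family can fail to have a Hamilton decomposition only if, for some nearly balanced bipartition, it differs in $o(n^3)$ edges from a family of complete bipartite graphs and their complements.

\subsection{Distributing the special edges}
Choose constants with
\[
1/n\ll\nu\ll\kappa\ll\beta\ll\mu\ll1\qquad\text{and}\qquad 1/K\ll\mu .
\]
Suppose that $d\ge n/2+K$ and that $\G$ is not $(\nu,1/12)$-mixing. Fix a labeling from Lemma~\ref{lem:structure}. We distinguish three cases, and in each we give every edge a \emph{charge} and set a \emph{target} for the total charge of a forest.

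\step{Case I: $|C_0|<\beta n$.} An edge has charge $1$ if both its vertices are in $A$, charge $-1$ if both are in $B$, and charge $0$ otherwise. The target is exactly $|A|-|B|$.

\step{Case II: $|C_1|<\beta n$.} Crossing edges have charge $1$ and the others have charge $0$. The target is any even number.

\step{Case III: $|C_0|,|C_1|\ge\beta n$.} Wrong edges have charge $1$ and the others have charge $0$. The target is any number with the parity of $|C_1|$.

\smallskip
Summing degrees shows that the total charge of $\G$ equals $D(|A|-|B|)$ in Case~I, is even in Case~II, and has the parity of $D|C_1|$ in Case~III.

An element is \emph{exceptional} if it lies in at least $\kappa n^2$ wrong edges. In Case~I all colors of $C_0$ are also exceptional, and in Case~II all colors of $C_1$ are. The other elements are \emph{normal}. An edge is \emph{special} if it is wrong or contains an exceptional element. An edge with a normal color has non-zero charge exactly when it is wrong, so all edges of non-zero charge are special.

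Put $\gamma=\beta$ in Cases I and II, and $\gamma=\kappa$ in Case~III. There are $O(\gamma n)$ exceptional elements, and any two elements lie in at most $n$ common edges. Hence each normal element lies in $O(\gamma n^2)$ special edges, and there are $O(\gamma n^3)$ special edges in all.

\begin{lemma}\label{lem:forests}
The special edges can be partitioned into forests $F_1,\dots,F_D$ with $O(\gamma n)$ edges each, such that $\partial F_c$ agrees with $\h$ on the exceptional elements and the charge of $F_c$ meets the target. In Case~II we can also ensure that each $F_c$ has a path with one end in $A$ and the other in $B$.
\end{lemma}

\begin{proof}
We place the edges into $D$ \emph{columns}, using an exchange argument like that of Sauer and Spencer~\cite{SS}. Suppose that a set $Z$ of edges is to be assigned bijectively to $|Z|$ prescribed slots in the columns. Say that two edges \emph{clash} if they share an element that they are not allowed to share within a column. Assume that the earlier edges have no clashes within a column, and that the following hold under every assignment.
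\begin{itemize}
\item[(E1)] For each $e\in Z$, fewer than $|Z|/2$ slots lie in columns that contain an edge clashing with $e$.
\item[(E2)] For each column, fewer than $|Z|/2$ edges of $Z$ clash with an edge of that column.
\end{itemize}
Then some assignment has no clashes. Indeed, suppose that $e\in Z$ has a clash in its column. By (E1) and (E2) there is $e'\in Z$ such that neither of $e,e'$ clashes with anything in the column of the other. Exchanging them reduces the number of clashes.

In Steps 1 and 2 no element may be shared within a column. In the later steps no normal element may be shared.

\step{Step 1: Movable edges.}
Every color in $C_1$ has at least $|A|(d-|B|)/2\ge Kn/4$ edges inside $A$. Every color in $C_0$ has at least $|B|(d-|B|)\ge Kn/4$ crossing edges. So at least $Kn^2/5$ edges have charge $1$ and a normal color. This is the only place where we use $K$.

Fix an expander on the set of columns. For each column $c$ and each edge $cc'$ of the expander at $c$, choose six of these edges and call them \emph{movable from $c$ to $c'$}. For the moment they are listed in both $c$ and $c'$, and their charge is counted in $c$. In Case~II also choose one further such edge for each column, called its \emph{anchor}.

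We choose all these edges greedily, so that the edges listed in each column form a matching and each element is listed in at most $\mu n^2$ columns. At any moment, $O(n^2)$ edges have been chosen, $O(n^2)$ edges meet the one or two columns in question, and $O(n^2/\mu)$ edges contain one of the $O(1/\mu)$ elements that are at their limit. Since $1/K\ll\mu$, a choice is always available.

\step{Step 2: The pool.}
For each exceptional element $x$, take the unused edges whose only exceptional element is $x$, and split them by charge into \emph{groups}. In Case~I, every color has exactly $d(|A|-|B|)/2$ more edges of charge $1$ than of charge $-1$. So for each exceptional color we can discard $O(\gamma n^2)$ edges from its groups to make the groups of charge $1$ and $-1$ equal in size. In all cases, we then discard every group with fewer than $\mu n^2$ edges.

The \emph{pool} consists of the unused special edges that are in no remaining group. Each element lies in $O(\mu n^2)$ edges of the pool. Split the pool by charge into at most three parts, and place them in order of increasing size, each as evenly as possible among the columns.

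A part $Z$ with $|Z|\le D/2$ can be placed greedily with at most one edge per column, since each edge is excluded from only $O(\mu n^2)$ columns. Otherwise let $m=\lceil|Z|/D\rceil$, so that $|Z|\ge mD/2$, and give each column $m$ or $m-1$ slots. Each column then has $O(m)$ edges. The quantities in (E1) and (E2) are $O(m\mu n^2)$, so $Z$ can be placed.

At this point the edges listed in each column form a matching, and each element appears in $O(\mu n^2)$ columns. From now on each column has $O(\gamma n)$ edges. If $Z$ is a group and each column has at most two slots for it, then the quantities in (E1) and (E2) are $O(\gamma n^2)$, while $|Z|\ge\mu n^2$. Thus \emph{every group can be placed into any prescribed slots, with at most two per column}.

\step{Step 3: Exceptional colors.}
For an exceptional color $i$, the number of columns not yet containing $i$ equals the total size of its groups. Place one edge of these groups in each such column. In Cases II and III we do this arbitrarily.

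In Case~I, first choose for each $i$ the columns that will receive its edges of non-zero charge. This defines a bipartite graph between colors and columns in which every color has even degree. Every graph has an orientation in which the in-degree and out-degree of each vertex differ by at most one. Take such an orientation, and let the direction of each edge of the bipartite graph prescribe the charge $1$ or $-1$. Each color then has equally many slots of the two charges, as required, and each column receives total charge $-1$, $0$, or $1$.

\step{Step 4: Charged edges at exceptional vertices.}
An exceptional vertex $x$ has at most one group of non-zero charge. This group consists of wrong edges, so it has at most $D$ edges. So far $x$ appears at most once in each column.

In Case~I, place at most one edge of the group in each column. We prescribe the slots by running cyclically through the columns, each vertex of $A$ starting where the previous one stopped, and separately in the same way for $B$. In Cases II and III, place the group in columns that do not yet contain $x$, with at most two edges per column. There are $D-O(\mu n^2)\ge D/2$ such columns.

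\step{Step 5: Correcting the charges.}
All edges of non-zero charge have now been placed. In Case~I, the movable edges contribute equally to all columns. Each of the two charged parts of the pool, and each of the two cyclic runs in Step~4, contributes amounts that differ by at most $1$ between columns. Step~3 contributes amounts that differ by at most $2$. So every column is within $6$ of the average charge $|A|-|B|$. By Lemma~\ref{lem:flow}, we can move some movable edges so that every column meets the target.

In Cases II and III, the number of columns whose charge has the wrong parity is even. By Lemma~\ref{lem:flow}, we can move some movable edges so that half of these columns gain $1$, the other half lose $1$, and all other charges are unchanged. In all cases each movable edge now stays in just one of its columns.

\step{Step 6: Uncharged edges at exceptional vertices.}
The only special edges left are those in the groups of charge $0$ of the exceptional vertices. Such a group was not discarded in Step~2, as it has at least $D-O(\gamma n^2)$ edges. An exceptional vertex $x$ lies in $2D$ edges and appears at most twice in each column. So we can place its group in such a way that $x$ appears exactly twice in each column.

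\smallskip
Each column now contains each exceptional color once, each exceptional vertex twice, and each normal element at most once. Its edges from Steps 1--3 form a matching, and each later edge joins an exceptional vertex to a leaf. Hence the column is a forest. In Case~II, an exceptional vertex of an anchor receives its second edge in Step~6, and that edge is not crossing. So the anchor is the only crossing edge of its path, and this path has one end on each side.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Use the constants above. If $\G$ is $(\nu,1/12)$-mixing, then Theorem~\ref{thm:mixing} applies with $\alpha=1/4$. Otherwise take the forests from Lemma~\ref{lem:forests}. Let $\Omega'$ be the set of normal elements, with classes given by the labeling, and let $H$ be the set of edges that are not special. Then $H$ is a host for the frame (F2), (F3), or (F4) in Case I, II, or III respectively. The list of forests is $O(\gamma)$-small.

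Each vector $z=\h-\partial F_c$ vanishes outside $\Omega'$ and satisfies $z(V)=2z(C)$. Let $q$ be the charge of $F_c$. In Case~I we have $z(A)-z(B)=2(|A|-|B|-q)=0$. In Case~II we have $z(B)\equiv q\equiv0\pmod2$. In Case~III we have $z(B)+z(C_1)\equiv|C_1|+q\equiv0\pmod2$. By \eqref{eq:lattice} and the last part of Lemma~\ref{lem:forests}, each forest is admissible.

It remains to check that $H$ is rich. Every class has at least $\eta_0n$ elements, where $\eta_0=1/3$ in Cases I and II and $\eta_0=\beta/2$ in Case~III. In each case $\gamma\ll\eta_0$. The host that consists of \emph{all} triples of the listed types is $(\eta,5)$-rich for some $\eta=\eta(\eta_0)$. Indeed, one can use arrows with one edge of each sign and connectors with two or three edges.

A normal vertex lies in at most $(1/2+O(\sqrt\nu))n^2$ of these triples, and in at least $dn-O(\gamma n^2)$ edges of $H$. A normal color lies in at most $(1/4+O(\sqrt\nu))n^2$ of the triples, and in at least $dn/2-O(\gamma n^2)$ edges of $H$. So the triples missing from $H$ have maximum degree $O(\gamma n^2)$, and $H$ is $(\eta/2,5)$-rich. Theorem~\ref{thm:completion} now gives a Hamilton decomposition of $\G$.
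\end{proof}

\section{Concluding remarks}

The constant $K$ in Theorem~\ref{thm:main} serves only to supply the movable edges in Lemma~\ref{lem:forests}. Removing it would require an exact version of that lemma for families with only $O(n^2)$ wrong edges, where the parameter $r(\G)$ becomes relevant.

\begin{question}
Let $n$ be large. Does every family $\G$ of $d$-regular Dirac graphs have exactly $\min\{dn/2,r(\G)\}$ edge-disjoint Hamilton transversals?
\end{question}

It would also be interesting to know whether the error term in Theorem~\ref{thm:packing} can be removed. By Theorem~\ref{thm:mixing}, it would suffice to show that some largest balanced subfamily is mixing.

\begin{thebibliography}{99}

\bibitem{AC} M. Anastos and D. Chakraborti, Robust Hamiltonicity in families of Dirac graphs, arXiv:2309.12607.

\bibitem{CGL} Y. Cheng, S. Glock, and A. Lane, On the factorization of Dirac hypergraphs, arXiv:2611.27781.

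\bibitem{CKLOT} B. Csaba, D. K\"uhn, A. Lo, D. Osthus, and A. Treglown, Proof of the 1-factorization and Hamilton decomposition conjectures, \emph{Mem. Amer. Math. Soc.} 244 (2016).

\bibitem{DP} M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, arXiv:2402.17855.

\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} 2 (1952), 69--81.

\bibitem{FKS} A. Ferber, M. Krivelevich, and B. Sudakov, Counting and packing Hamilton cycles in dense graphs and oriented graphs, \emph{J. Combin. Theory Ser. B} 122 (2017), 196--220.

\bibitem{GGJKO} S. Glock, S. Gould, F. Joos, D. K\"uhn, and D. Osthus, Counting Hamilton cycles in Dirac hypergraphs, \emph{Combin. Probab. Comput.} 30 (2021), 631--653.

\bibitem{HLW} S. Hoory, N. Linial, and A. Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

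\bibitem{JK} F. Joos and J. Kim, On a rainbow version of Dirac's theorem, \emph{Bull. London Math. Soc.} 52 (2020), 498--504.

\bibitem{JKS} F. Joos, M. K\"uhn, and B. Sch\"ulke, Decomposing hypergraphs into cycle factors, arXiv:2104.06333.

\bibitem{Kahn} J. Kahn, Asymptotically good list-colorings, \emph{J. Combin. Theory Ser. A} 73 (1996), 1--59.

\bibitem{Kee} P. Keevash, A short proof of the existence of designs, arXiv:2411.18291.

\bibitem{KM} P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015).

\bibitem{KO1} D. K\"uhn and D. Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, \emph{Adv. Math.} 237 (2013), 62--146.

\bibitem{KO2} D. K\"uhn and D. Osthus, Hamilton decompositions of regular expanders: applications, \emph{J. Combin. Theory Ser. B} 104 (2014), 1--27.

\bibitem{LM} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015), 679--712.

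\bibitem{McD} C. McDiarmid, Concentration, in \emph{Probabilistic Methods for Algorithmic Discrete Mathematics}, Springer, 1998, 195--248.

\bibitem{Mon} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{PS} N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, \emph{J. Combin. Theory Ser. A} 51 (1989), 24--42.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{SS} N. Sauer and J. Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.

\end{thebibliography}

\end{document}
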